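# Mordell–Weil ranks in $p$-class field towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every odd prime $p$, an elliptic curve can have infinite rank over the maximal unramified pro-$p$ extension of a number field. More precisely, let $A$ be a simple CM abelian variety and let $p$ be an odd prime which splits completely in its CM field. Over a suitable number field, the $p$-class field tower contains subextensions of arbitrarily large degree $d$ in which $A$ has rank $\gg d/\log d$. Unbounded growth in such towers was known for Selmer groups, and for Mordell–Weil groups assuming the finiteness of Tate–Shafarevich groups. Our points are Heegner points on Shimura curves over a tower of totally real fields. We show that they have infinite order by combining congruences between Katz $p$-adic $L$-functions with the $p$-adic Gross–Zagier formula.

## 1. Introduction

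This paper proves a lower bound for Mordell–Weil ranks in $p$-class field towers (Theorem A). The bound is deduced from a non-vanishing theorem for Heegner points at tamely ramified characters of $p$-power order (Theorem B). We first state these results, then discuss earlier work and sketch the proofs. Throughout, $p$ is an odd prime.

### 1.1. Points in class field towers

Let $k$ be a number field. Its *$p$-class field tower* $k_\infty$ is the maximal unramified pro-$p$ extension of $k$. By the theorem of Golod and Shafarevich it can be infinite. However, no finite layer has a $\mathbf Z_p$-extension inside $k_\infty$, so the familiar source of rank growth, anticyclotomic $\mathbf Z_p$-extensions, is absent.

*Can an abelian variety over $k$ nevertheless have infinite rank over $k_\infty$?* A theorem of Mazur and Rubin [MR, Theorem 2.19] implies that it can, if Tate–Shafarevich groups are finite. We answer the question unconditionally.

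**Theorem A.** *Let $A$ be an absolutely simple abelian variety with complex multiplication, defined over a number field. Suppose that $p$ splits completely in the CM field $\mathrm{End}^0(A_{\overline{\mathbf Q}})$. Then there is a finite extension $k$ of the field of definition such that*
$$\operatorname{rank}A(H)\ \ge\ \frac{\dim A}{p^2}\cdot\frac{[H:k]}{\log_p[H:k]}$$
*for infinitely many finite subextensions $H$ of $k_\infty/k$. In particular, $A(k_\infty)$ has infinite rank. The same holds with $k$ replaced by any finite extension.*

Here $\log_p$ is the real logarithm in base $p$. Every $p$ splits in some imaginary quadratic field, so the theorem provides elliptic curves for all odd $p$. The field $k$ can be explicit.

**Example 1.1.1.** The conclusion of Theorem A holds for $p=5$, the curve $y^2=x^3-19^2x$, and
$$k=\mathbf Q\bigl(i,\ \sqrt[5]{11\cdot19\cdot31\cdot59\cdot71\cdot131\cdot151\cdot191}\bigr).$$

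The rank over a subextension of degree $d$ is always $O(d)$. It is $O(d/\log d)$ unless irreducible Artin representations occur in $A(k_\infty)\otimes\mathbf C$ with unbounded multiplicities (Proposition 5.4.1).

### 1.2. Heegner points at tame characters

Fix an isomorphism $\mathbf C\cong\mathbf C_p$. Let $\mathscr O$ be the ring of integers of $\mathbf C_p$. A *unit* is an element of $\mathscr O^\times$, and congruences in $\mathscr O$ are modulo its maximal ideal.

Let $K$ be a CM field, $F$ its maximal totally real subfield, and $\eta$ the quadratic character of $K/F$. For a CM type $\Sigma$ of $K$, let $\Sigma_p$ be the set of $p$-adic primes of $K$ induced by $\Sigma$. We call $(K,\Sigma)$ an *ordinary pair* if $p$ is unramified in $K$ and $\Sigma_p$ is disjoint from its complex conjugate. In that case the primes of $F$ above $p$ split in $K$, and $\mu_p\not\subset K$.

The abelian variety $\mathbf C^\Sigma/\Sigma(\mathscr O_K)$ extends to an abelian scheme over $\mathscr O\cap\overline{\mathbf Q}$. Write a generator of its invariant differentials of top degree as $\Omega_K\bigwedge_{\sigma\in\Sigma}dz_\sigma$. This defines the period $\Omega_K$ up to a unit.

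A Hecke character $\lambda$ of $K$ has *type $\Sigma$* if $\lambda((a))=\prod_{\sigma\in\Sigma}\overline{\sigma(a)}$ for $a\equiv1$ modulo its conductor. It is *self-dual* if moreover $\lambda|_{\mathbf A_F^\times}=\eta|\cdot|^{-1}$. Then $L(s,\lambda)$ has a functional equation with centre $s=1$ and sign $W(\lambda)=\pm1$. An *anticyclotomic* character is a Hecke character of $K$ of finite order which is trivial on $\mathbf A_F^\times$.

**Definition 1.2.1.** Let $(K,\Sigma)$ be an ordinary pair. A self-dual character $\lambda$ of type $\Sigma$, unramified above $p$, is *regular* if:

- (R1) its restriction to $\widehat{\mathscr O}_K^\times$ has order prime to $p$;
- (R2) $\lambda(w)\not\equiv1$ for all $w\in\Sigma_p$;
- (R3) $L(1,\lambda)/\Omega_K$ is a unit.

Let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_2(\mathbf A_F)$ of parallel weight $2$ and trivial central character, with Hecke field $M\subset\mathbf C$. An abelian variety $B/F$ is *associated with* $\pi$ if $\mathrm{End}^0B=M$, $\dim B=[M:\mathbf Q]$, and $L(B,s)$ is the product of the $L(s-\frac12,\pi')$ over the conjugates $\pi'$ of $\pi$. Such a $B$ is unique up to isogeny. For $\chi$ anticyclotomic, put
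$$B(\chi):=\bigl(B(K^{\rm ab})\otimes_M\mathbf C(\chi)\bigr)^{\mathrm{Gal}(K^{\rm ab}/K)}.$$
These definitions apply to the theta series $\pi=\theta(\psi)$ of a self-dual character $\psi$ of type $\Sigma$.

**Theorem B.** *Let $\lambda$ be a regular character of $K$, of conductor $\mathfrak f$.*

1. *Let $F'/F$ be cyclic of degree $p$. Suppose that every prime which ramifies in $F'$ is inert in $K$ and prime to $\mathfrak f$. Then $\lambda\circ N_{KF'/K}$ is regular.*
2. *Let $\mathfrak q$ be a prime of $F$, inert in $K$ and prime to $\mathfrak f$, such that $p$ divides $N\mathfrak q+1$ exactly once. Let $\xi,\nu$ be anticyclotomic characters of $p$-power order, with $\xi$ of conductor $\mathfrak q\mathscr O_K$ and $\nu$ unramified outside $\mathfrak f$. Then there is an abelian variety $B$ associated with $\theta(\lambda\xi)$, and*
$$B(\xi\nu)\neq0.$$
*Moreover $L(s,\lambda\xi^2\nu)$ has a simple zero at $s=1$.*

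### 1.3. History and related work

*Selmer groups.* The study of Mordell–Weil groups in towers of number fields goes back to Mazur [Maz]. In $p$-class field towers, Murty–Ouyang [MO], Matar [Mat] and Lim–Murty [LM] showed that the $p$-ranks of various Selmer groups can be unbounded.

Mazur and Rubin [MR, Theorem 2.19] obtained unbounded $\mathbf Z_p$-coranks. Their theorem concerns an imaginary quadratic field with infinite tower and an elliptic curve over $\mathbf Q$ with root number $-1$ over that field. These results do not produce points. To our knowledge, no example of unbounded Mordell–Weil rank in a $p$-class field tower was known.

Theorem A does not treat the imaginary quadratic base fields of [MR], varieties without complex multiplication, or the prime $2$.

*Heegner points.* The use of Shimura curves over the layers of a totally real tower is due to Darmon and Tian [DT], who studied Kummer towers. Delbourgo and Lei [DL] applied their method to other $p$-adic Lie extensions. We use the $p$-adic Gross–Zagier formula of Disegni [D1]. Burungale and Disegni [BD] combined that formula with a factorisation into Katz $p$-adic $L$-functions, in order to study anticyclotomic $\mathbf Z_p$-extensions. We use the same factorisation.

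*Other techniques.* Comparing $p$-adic $L$-functions through their imprimitive versions follows Greenberg and Vatsal [GV]. The proof of Theorem B.1 is modelled on Sinnott's proof of Kida's formula [Si]. Our totally real tower is obtained by the cutting method of Hajir, Maire and Ramakrishna [HMR].

### 1.4. Outline of proofs and organisation of the paper

To remain inside a $p$-class field tower, we may only use characters of $p$-power order with bounded ramification. The usual non-vanishing theorems for Heegner points, which let the conductor grow over a fixed field, are therefore unavailable. We let the field grow instead, and propagate non-vanishing by congruences.

*Congruences (§2).* For a regular $\lambda$, the cyclotomic Katz $p$-adic $L$-function is an invertible power series. A twist of $p$-power order changes its reduction only by Euler factors. This gives Theorem B.1.

*Heegner points (§3).* The Euler factor at $\mathfrak q$ reduces to a power series with a simple zero. Twisting by a character ramified at $\mathfrak q$ thus gives a $p$-adic $L$-function with nonzero derivative. It also changes the root number, and the $p$-adic Gross–Zagier formula yields Theorem B.2.

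*The tower (§§4–5).* We find a regular character related to $A$, and base-change it along a totally real $p$-tower $(F_n)$ with bounded tame ramification. Over $KF_n$, the number of available characters $\nu$ is exponential in $[F_n:F]$, and each contributes a point. A single radical extension absorbs all the ramification.

The Appendix contains two standard lemmas on anticyclotomic characters.

### 1.5. Notation

Hecke characters are viewed both on ideals and on idèles, with $\lambda(w)=\lambda_w(\varpi_w)$ at unramified primes. The value at a ramified prime is $0$. We write $\lambda^c(x)=\lambda(\bar x)$. All $L$-functions are Euler products over the finite places. For a set $S$ of primes of $F$, the function $L^S$ omits the factors above $S$.

Suppose that $\lambda$ is self-dual of type $\Sigma$. Then $\lambda^c=\bar\lambda$. At primes where $\lambda$ is unramified, we have
$$\lambda(v\mathscr O_K)=-Nv\quad(v\text{ inert}),\qquad \lambda(w)\lambda(\bar w)=Nw\quad(w\text{ split}).\tag{1.5.1}$$
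For $w\in\Sigma_p$ the value $\lambda(w)$ is then a unit.

If $F'/F$ is totally real and unramified above $p$, then $KF'$ with the induced CM type is again an ordinary pair. Composition with the norm preserves the type and self-duality.

For $w\mid p$, let $\mathbf e_w$ be the standard additive character of $\mathbf Q_p$ composed with the trace. For a character $\vartheta$ of $K_w^\times$ of conductor exponent $a\ge1$, put
$$\tau(\vartheta):=\int_{w(t)=-a}\vartheta(t)\,\mathbf e_w(t)\,dt,\qquad \mathrm{vol}(\mathscr O_{K,w},dt)=1.$$
For unramified $\vartheta$, put $\tau(\vartheta):=1$.

Let $\Gamma:=\mathbf Z_p^\times/\mu_{p-1}$, and let $\Lambda\cong\mathscr O[[T]]$ be the ring of $\mathscr O$-valued measures on $\Gamma$. We write $[x]\in\Lambda$ for the class of $x\in\mathbf Z_p^\times$. A finite order character $\kappa$ of $\Gamma$ also denotes the Hecke character $\mathfrak a\mapsto\kappa(N\mathfrak a)$. An element of $\Lambda$ is determined by its values at all but finitely many such $\kappa$.

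## 2. The Katz $p$-adic $L$-function

In this section and the next, $(K,\Sigma)$ is an ordinary pair.

### 2.1. Interpolation property

For a character $\lambda$ of type $\Sigma$ and a finite set $S$ of primes of $F$ not above $p$, define
$$\mathscr L^S(\lambda):=\prod_{w\in\Sigma_p}e_w(\lambda)\cdot\frac{L^S(1,\lambda)}{\Omega_K},\qquad e_w(\lambda):=\tau(\lambda_w)\bigl(1-\lambda^{-1}(w)\bigr)\Bigl(1-\frac{\lambda(\bar w)}{Nw}\Bigr).$$
We omit $S$ when it is empty.

**Theorem 2.1.1** (Katz [Ka], Hida–Tilouine [HT, Theorem II]). *Let $\mathfrak C$ be an ideal of $\mathscr O_K$ whose prime factors are the primes above $S$. Let $\lambda$ have type $\Sigma$ and conductor dividing $\mathfrak C$. There is an $\mathscr O$-valued measure $\mu$ on the ray class group modulo $\mathfrak Cp^\infty$ such that*
$$\int\phi\,d\mu=\mathscr L^S(\lambda\phi)$$
*for every finite order character $\phi$ for which $\lambda\phi$ is ramified at all prime factors of $\mathfrak C$ that are split over $F$.*

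This is the weight one case of the cited theorem, applied to $\lambda\phi|\cdot|_K$; see also [KS, Theorem 5.24]. We have made two normalisations. First, we have divided by the $p$-adic period and by $\pm[\mathscr O_K^\times:\mathscr O_F^\times]/\sqrt{D_F}$, which are units. Second, we have translated the measure by an element of $(\mathscr O_K\otimes\mathbf Z_p)^\times$, so that the Gauss sums are formed with $\mathbf e_w$.

### 2.2. Congruences

**Proposition 2.2.1.** *Let $\lambda$ be regular of conductor $\mathfrak f$. Let $S$ be a finite set of primes of $F$ which are inert in $K$ and prime to $\mathfrak f$. Let $\phi$ be a Hecke character of $K$ of $p$-power order, unramified outside $S$ and $\mathfrak f$.*

*There is an element $G^S_{\lambda\phi}\in\Lambda$ with $G^S_{\lambda\phi}(\kappa)=\mathscr L^S(\lambda\phi\kappa)$ for all $\kappa$. It satisfies*
$$G^S_{\lambda\phi}\ \equiv\ G_\lambda\cdot\prod_{v\in S}\Bigl(1+\frac{[Nv^2]}{Nv}\Bigr),\tag{2.2.1}$$
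*and $G_\lambda(\mathbf 1)$ is a unit.*

*Proof.* Put $\mathfrak C=\mathfrak f\prod_{v\in S}v$. This ideal is prime to $p$, so $\phi$ is tamely ramified and its conductor divides $\mathfrak C$. By (R1), each $\lambda\phi\kappa$ is ramified at every prime dividing $\mathfrak f$. Hence Theorem 2.1.1 applies to these characters, and their Euler factors at $\mathfrak f$ are trivial.

Define $G^S_{\lambda\phi}$ to be the push-forward of $\phi\mu$ to $\Gamma$ under the norm. Since $\phi\equiv1$, we have $G^S_{\lambda\phi}\equiv G^S_\lambda$. By (1.5.1), removing the Euler factor at $v\in S$ multiplies $L(1,\lambda\kappa)$ by $1+\kappa(Nv^2)/Nv$. Thus $G^S_\lambda$ equals the right-hand side of (2.2.1).

Finally, $e_w(\lambda)=(1-\lambda(w)^{-1})^2$, so $G_\lambda(\mathbf 1)$ is a unit by (R2) and (R3). ∎

### 2.3. Base change

The next lemma is well known; comparisons of this kind appear for instance in [HO].

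**Lemma 2.3.1.** *Let $F'/F$ be a totally real extension of degree $n$, unramified above $p$, and let $K'=KF'$. Then $\Omega_{K'}/\Omega_K^n$ is a unit.*

*Proof.* Choose $b_1,\dots,b_n\in\mathscr O_{F'}$ forming a basis of $\mathscr O_{F'}\otimes\mathbf Z_{(p)}$ over $\mathscr O_F\otimes\mathbf Z_{(p)}$. They also form a basis of $\mathscr O_{K'}\otimes\mathbf Z_{(p)}$ over $\mathscr O_K\otimes\mathbf Z_{(p)}$. So $(x_i)\mapsto\sum b_ix_i$ defines an isogeny
$$\bigl(\mathbf C^\Sigma/\Sigma(\mathscr O_K)\bigr)^n\longrightarrow\mathbf C^{\Sigma'}/\Sigma'(\mathscr O_{K'})$$
of degree prime to $p$, where $\Sigma'$ is the induced type. This isogeny is étale on the integral models. It therefore pulls back a generator of the top differentials to a generator.

In the complex coordinates its Jacobian determinant is $\prod_{\sigma\in\Sigma}\det(\sigma'(b_i))_{\sigma'\mid\sigma,\,i}$. This is a unit because $F'/F$ is unramified above $p$. ∎

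*Proof of Theorem B.1.* Put $K'=KF'$ and $\lambda'=\lambda\circ N_{K'/K}$. Let $S$ be the set of primes ramified in $F'/F$. They are inert in $K$, hence not above $p$. They are therefore tamely ramified and satisfy $Nv\equiv1\pmod p$. The field $F'$ is totally real because $p$ is odd.

Condition (R1) for $\lambda'$ is clear. If $w'\mid w\in\Sigma_p$, then $\lambda'(w')$ equals $\lambda(w)$ or $\lambda(w)^p$, which gives (R2).

Let $\phi$ be a character of $\mathrm{Gal}(K'/K)$. By (2.2.1),
$$\mathscr L^S(\lambda\phi)\equiv2^{|S|}G_\lambda(\mathbf 1),$$
which is a unit. Also $e_w(\lambda\phi)\equiv e_w(\lambda)$ is a unit. Hence $L^S(1,\lambda\phi)/\Omega_K$ is a unit. Taking the product over $\phi$ and using Lemma 2.3.1, we find that $L^S(1,\lambda')/\Omega_{K'}$ is a unit.

For $v\in S$, the prime of $F'$ above $v$ has norm $Nv$ and is inert in $K'$. The omitted factor is thus $1+1/Nv\equiv2$. This proves (R3). ∎

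## 3. Heegner points

### 3.1. The $p$-adic Gross–Zagier formula

Let $\pi$ be as in §1.2. Assume that at each $v\mid p$ it is unramified and its Hecke polynomial has a root which is a unit. Let $\alpha_v$ be the unramified character of $F_v^\times$ sending a uniformiser to that root. For $w\mid v$ we identify $K_w$ with $F_v$.

Let $\chi$ be an anticyclotomic character, unramified above $p$, such that $L(s,\pi_K\otimes\chi)$ has sign $-1$. The local root numbers then determine an incoherent quaternion algebra to which $\pi$ transfers. The Jacobians of the corresponding Shimura curves have a quotient $B$ associated with $\pi$, and CM points give Heegner points in $B(\chi)$; see [YZZ, §§1.3, 3.2].

We need the following consequence of [D1, Theorems A and B].

**Theorem 3.1.1** (Disegni). *There are $g,h\in\Lambda[1/p]$ with $h(\mathbf 1)\ne0$, and a constant $C\neq0$, such that $R=g/h$ has the following properties.*

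1. *For all but finitely many $\kappa$,*
$$R(\kappa)=C\cdot\prod_{v\mid p}\prod_{w\mid v}\tau(\alpha_v\chi_w\kappa_w)\cdot L(\tfrac12,\pi_K\otimes\chi\kappa).$$
2. *If the derivative of $R$ at $\mathbf 1$ is nonzero, then $B(\chi)$ contains a nonzero Heegner point.*

Here $R$ is the restriction of the $p$-adic Rankin–Selberg $L$-function to the cyclotomic line through $\chi$. We allow the denominator $h$ because the construction in [D1] allows poles away from the anticyclotomic locus. For $\kappa\ne\mathbf 1$, the local $L$-factors at $p$ in the interpolation formula equal $1$, which gives part 1.

The Gross–Zagier formula expresses the $p$-adic height pairing of two suitable Heegner points as a nonzero multiple of the derivative, which gives part 2. Its hypotheses hold: the primes above $p$ split in $K$, and $B$ has good ordinary reduction at them for the chosen prime of $M$. Also $\chi$ is not exceptional, since $\alpha_v\chi_w(\varpi_w)$ has complex absolute value $\sqrt{Nw}\neq1$. The correction to the constant made in [D2, Appendix B] does not affect the statement.

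### 3.2. Proof of Theorem B.2

Put $\psi=\lambda\xi$, $\pi=\theta(\psi)$ and $\chi=\xi\nu$. Since $\chi^c=\chi^{-1}$, we have
$$\lambda_1:=\psi\chi=\lambda\xi^2\nu,\qquad\lambda_2:=\psi\chi^c=\lambda\nu^{-1}.$$
As $\kappa^c=\kappa$, the Rankin–Selberg $L$-function factors as
$$L(s-\tfrac12,\pi_K\otimes\chi\kappa)=L(s,\lambda_1\kappa)\,L(s,\lambda_2\kappa).\tag{3.2.1}$$

*Signs.* Apply Proposition 2.2.1 with $S=\emptyset$. It shows that $G_{\lambda\nu^{\pm1}}(\mathbf 1)$ is a unit. In particular $L(1,\lambda\nu^{\pm1})\ne0$, so $W(\lambda\nu)=W(\lambda_2)=1$. Lemma A.2, applied to $\lambda\nu$ and $\xi^2$, gives $W(\lambda_1)=-1$. Hence $L(s,\pi_K\otimes\chi)$ has sign $-1$.

*A simple zero.* Write $q=N\mathfrak q$. Since $p$ divides $q^2-1$ exactly once, $q^2$ generates $\Gamma$ topologically. We may thus take $T=[q^2]-1$.

The characters $\lambda_1\kappa$ are ramified at $\mathfrak q$, so $G_1:=G_{\lambda_1}^{\{\mathfrak q\}}$ interpolates the values $\mathscr L(\lambda_1\kappa)$. By (2.2.1),
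$$G_1\equiv\Bigl(1+\frac{1+T}{q}\Bigr)G_\lambda\equiv-T\,G_\lambda .$$
The coefficient of $T$ in $G_1$ is therefore a unit. The constant term is zero, because $W(\lambda_1)=-1$. Thus $G_1$ has a simple zero at $T=0$, while $G_2:=G_{\lambda_2}$ does not vanish there.

*Factorisation* (cf. [BD, §2]). Let $v\mid p$, and let $w\in\Sigma_p$ lie above $v$. The roots of the Hecke polynomial of $\pi$ at $v$ are $\psi(w)$ and $\psi(\bar w)$. The first is a unit, so §3.1 applies with $\alpha_v=\psi_w$. As characters of $F_v^\times$,
$$\alpha_v\chi_w\kappa_w=(\lambda_1\kappa)_w,\qquad\alpha_v\chi_{\bar w}\kappa_{\bar w}=(\lambda_2\kappa)_w.$$
If $\kappa\ne\mathbf 1$, then $\kappa$ is ramified at every prime above $p$, so $e_w(\lambda_i\kappa)=\tau((\lambda_i\kappa)_w)$. Comparing Theorem 3.1.1.1 with (3.2.1) now gives
$$R=C\,\Omega_K^2\,G_1G_2 .$$

Thus $R$ has nonzero derivative at $\mathbf 1$, and $B(\chi)$ contains a nonzero Heegner point. Its Néron–Tate height is nonzero. By the archimedean Gross–Zagier formula [YZZ, Theorem 1.2], it follows that $L'(\frac12,\pi_K\otimes\chi)\ne0$. By (3.2.1), the zero of $L(s,\lambda_1)$ at $s=1$ is simple. ∎

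## 4. Existence of regular characters

### 4.1. Non-vanishing modulo $p$

Let $(K,\Sigma)$ be an ordinary pair. Let $r\ne p$ be a rational prime which splits completely in $K$, and let $\mathfrak r\mid r$ be a prime of $F$. The anticyclotomic class group of conductor $\mathfrak r^\infty$ has a maximal $\mathbf Z_r$-free quotient $\Gamma_{\mathfrak r}\cong\mathbf Z_r$.

Results of the following kind are due to Hida [Hi], Finis [Fi] and Hsieh [Hs]. The statement we use is a special case of the main theorem of He [He, §1.1], together with the vanishing criterion (ii) stated after it.

**Theorem 4.1.1.** *Let $\lambda$ be self-dual of type $\Sigma$, with conductor prime to $pr$ and with $W(\lambda)=1$. Suppose that $p\nmid Nv+1$ for every inert prime $v$ of $F$ dividing the conductor. Then $L(1,\lambda\rho)/\Omega_K$ is a unit for infinitely many finite order characters $\rho$ of $\Gamma_{\mathfrak r}$.*

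### 4.2. Construction

**Proposition 4.2.1.** *Let $(K_*,\Sigma_*)$ be an ordinary pair, with maximal totally real subfield $F_*$. There exist a totally real extension $F/F_*$ unramified above $p$, a regular character $\lambda$ of $K=K_*F$ for the induced type, and a prime $\mathfrak r$ of $F$, such that:*

$(\ast)$ *the rational prime $r$ below $\mathfrak r$ is unramified in $K$, the character $\lambda$ is ramified above $\mathfrak r$, and $N\mathfrak r\equiv\eta(\mathfrak r)\pmod p$.*

*Proof.* We proceed in four steps.

*Step 1: a self-dual character.* Let $\eta_*$ be the character of $K_*/F_*$. Choose an integer $N\ge3$, prime to $p$ and divisible by the conductor of $\eta_*$. Let $U\subset\widehat{\mathscr O}_{K_*}^\times$ be the principal congruence subgroup of level $N$.

Consider the subgroup $K_*^\times\cdot K_{*,\infty}^\times\cdot\mathbf A_{F_*}^{\infty,\times}\cdot U$ of the idèles. Prescribe on its four factors the characters
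$$1,\qquad z\mapsto\prod_{\sigma\in\Sigma_*}\overline{\sigma(z)}^{\,-1},\qquad\eta_*|\cdot|^{-1},\qquad1.$$
These prescriptions are compatible. Indeed, suppose that $a\in K_*^\times$ lies in the product of the last three factors. Then $a/\bar a$ is a root of unity congruent to $1$ modulo $N$, so $a\in F_*^\times$. The prescribed value at $a$ is then $\eta_*(a)|a|^{-1}=1$.

The subgroup is open of finite index, so the character extends to all idèles. We obtain a self-dual character $\lambda_*$ of type $\Sigma_*$, unramified above $p$.

*Step 2: removing the ramification.* For each prime $v$ of $F_*$ below the conductor of $\lambda_*$, choose a finite Galois extension $E_v/F_{*,v}$ containing the completions $K_{*,w}$ for $w\mid v$. Take it large enough that each $\lambda_{*,w}\circ N_{E_v/K_{*,w}}$ is unramified.

By weak approximation and Krasner's lemma, there is a totally real $F/F_*$ in which the primes above $p$ split completely, and all of whose completions above each such $v$ are isomorphic to $E_v$. Put $K=K_*F$. The character $\lambda_0=\lambda_*\circ N_{K/K_*}$ is self-dual and unramified at all finite primes.

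*Step 3: the sign.* Suppose that $W(\lambda_0)=-1$. Let $\widetilde K$ be the Galois closure of $K$, and choose an odd prime $\ell\ne p$ unramified in $K$. Choose a rational prime $s\equiv1\pmod p$ whose Frobenius in $\widetilde K(\mu_\ell)$ is complex conjugation. This is possible because $p$ is unramified in $\widetilde K(\mu_\ell)$.

A prime $\mathfrak s\mid s$ of $F$ is inert in $K$, and $N\mathfrak s+1=s+1$ is divisible by $\ell$ but not by $p$. By Lemma A.1, there is an anticyclotomic character of $\ell$-power order and conductor $\mathfrak s\mathscr O_K$. Multiply $\lambda_0$ by it; this changes the sign, by Lemma A.2. In either case, $\lambda_0$ now has sign $+1$ and satisfies (R1).

*Step 4: the $L$-value.* Choose $r\equiv1\pmod p$ splitting completely in $K$, and a prime $\mathfrak r\mid r$ of $F$. By Theorem 4.1.1, infinitely many of the characters $\lambda=\lambda_0\rho$ satisfy (R3). They all satisfy (R1), and all but finitely many are ramified above $\mathfrak r$. It remains to show that all but finitely many satisfy (R2).

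Let $w\in\Sigma_p$, and write $w^j=(a)$ with $j\ge1$. The map $u\mapsto u/\bar u$ identifies $\mathscr O_{K,\mathfrak r}^\times/\mathscr O_{F,\mathfrak r}^\times$ with $\mathbf Z_r^\times$. This group has open image in $\Gamma_{\mathfrak r}$, so the kernel of the map to $\Gamma_{\mathfrak r}$ is finite. Since $w\neq\bar w$, the element $a/\bar a$ is not a root of unity. Hence the class of $w$ in $\Gamma_{\mathfrak r}$ is nonzero.

It follows that only finitely many $\rho$ take any given value at $w$. At most one root of unity of $r$-power order is congruent to $\lambda_0(w)^{-1}$. So (R2) excludes only finitely many $\rho$. ∎

## 5. The tower

Let $A$ be as in Theorem A, and let $(K_*,\Sigma_*)$ be the reflex of its CM type. The prime $p$ splits completely in the Galois closure of $\mathrm{End}^0(A_{\overline{\mathbf Q}})$, hence in $K_*$. So $(K_*,\Sigma_*)$ is an ordinary pair. Fix $F$, $K$, $\lambda$ and $\mathfrak r\mid r$ as in Proposition 4.2.1, and let $\mathfrak f$ be the conductor of $\lambda$.

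Let $k_0\supset K$ be a number field over which $A$ and its endomorphisms are defined. The main theorem of complex multiplication attaches to $A/k_0$ an $\mathrm{Aut}(\mathbf C)$-orbit of Hecke characters. One of them has the same infinity type as $\lambda\circ N_{k_0/K}$, so the quotient of the two has finite order. After enlarging $k_0$, we may therefore assume that
$$\lambda\circ N_{k_0/K}\ \text{ is one of the Hecke characters of }A/k_0.\tag{5.0.1}$$

### 5.1. A totally real tower

Choose distinct rational primes $t_1,\dots,t_6,q$, unramified in $K$ and prime to $pN\mathfrak f$, such that:

- their Frobenius in the Galois closure $\widetilde K$ of $K$ is complex conjugation;
- $t_i\equiv1\pmod p$ for all $i$;
- $p$ divides $q+1$ exactly once.

Such primes exist because $\widetilde K\cap\mathbf Q(\mu_{p^2})=\mathbf Q$. They split completely in $F$, and the primes of $F$ above them are inert in $K$.

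**Lemma 5.1.1.** *There is a tower $F=F_0\subset F_1\subset\cdots$ of cyclic extensions of degree $p$ with the following properties.*

1. *$F_n/F$ is unramified outside the $t_i$, and its ramification indices divide $p$.*
2. *$F_n$ has a prime $\mathfrak q_n$ of norm $q$.*
3. *$F_n$ has at least $p^{n-1}$ primes above $\mathfrak r$.*

*Proof.* The Galois group of the maximal pro-$p$ extension of $\mathbf Q$ unramified outside the $t_i$ has a minimal presentation with $6$ generators and at most $6$ relations [Ko, §11.4]. Its inertia groups are procyclic.

Following [HMR], we impose eight more relations: the $p$-th powers of an inertia generator at each $t_i$, and the $p$-th powers of Frobenius elements at $q$ and $r$. These relations have depth at least $p\ge3$ in the Zassenhaus filtration. If the quotient were finite, the Golod–Shafarevich inequality would give
$$1-6x+6x^2+8x^3>0\qquad\text{for }0<x<1.$$
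But the value at $x=1/3$ is $-1/27$. So the quotient is infinite.

Let $F_\infty$ be the compositum of $F$ with the corresponding extension of $\mathbf Q$. The pro-$p$ group $\mathscr G=\mathrm{Gal}(F_\infty/F)$ is infinite. Its inertia groups, and its decomposition groups above $q$ and $r$, have order at most $p$.

Let $D$ be a decomposition group above $q$. Every proper closed subgroup of a pro-$p$ group lies in an open normal subgroup of index $p$. As $D$ is finite, there is thus a chain
$$\mathscr G=\mathscr G_0\supset\mathscr G_1\supset\cdots\supset D$$
in which each $\mathscr G_{n+1}$ is normal of index $p$ in $\mathscr G_n$. The fixed fields $F_n$ have the required properties. ∎

### 5.2. Proof of Theorem A

Put $K_n=KF_n$ and $\lambda_n=\lambda\circ N_{K_n/K}$. All local degrees in $F_n/F$ are powers of $p$, hence odd. So the primes of $F_n$ above $q$ and the $t_i$ are inert in $K_n$. By Theorem B.1 and induction, every $\lambda_n$ is regular.

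Since $K_n/K$ is unramified above $\mathfrak r$, the character $\lambda_n$ is ramified at every prime above $\mathfrak r$. Let $\eta_n$ be the character of $K_n/F_n$. By $(\ast)$, each prime $v\mid\mathfrak r$ of $F_n$ satisfies $Nv\equiv\eta_n(v)\pmod p$.

*The characters.* Let $\mathscr N_n$ be the finite group of anticyclotomic characters $\nu$ of $K_n$ of $p$-power order such that $\nu$ is unramified outside $\mathfrak r$ and $\nu^p$ is unramified everywhere. By Lemma A.1 and Lemma 5.1.1.3,
$$|\mathscr N_n|\ge p^{\,p^{n-1}}.$$
By Lemma A.1 again, there is an anticyclotomic character $\xi_n$ of $p$-power order and conductor $\mathfrak q_n\mathscr O_{K_n}$. As $p^2\nmid q+1$, the character $\xi_n^p$ is unramified, so it belongs to $\mathscr N_n$.

Let $H_n/K_n$ be the abelian extension cut out by $\xi_n$ and $\mathscr N_n$. Then
$$d_n:=[H_n:K]=p^{n+1}|\mathscr N_n|.$$
In particular $\log_pd_n\ge p^{n-1}$, and so
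$$|\mathscr N_n|\ge\frac{d_n}{p^2\log_pd_n}.\tag{5.2.1}$$

*The points.* By Theorem B.2, there is an abelian variety $B_n/F_n$ associated with $\theta(\lambda_n\xi_n)$, and $B_n(\xi_n\nu)\neq0$ for every $\nu\in\mathscr N_n$. The $\xi_n\nu$ are distinct characters of $\mathrm{Gal}(H_n/K_n)$. Hence $B_n(H_n)\otimes\mathbf Q$ has dimension at least $|\mathscr N_n|$ over the Hecke field, and
$$\operatorname{rank}B_n(H_n)\ge\dim B_n\cdot|\mathscr N_n|.$$

Over $K_n$, the constituents of the Tate module of $B_n$ correspond to the $\mathrm{Aut}(\mathbf C)$-conjugates of $\lambda_n\xi_n$. Over $k_0H_n$ the character $\xi_n$ becomes trivial. By (5.0.1), each constituent then occurs in the Tate module of $A$.

By Faltings's theorem, every simple factor of $B_n$ over $k_0H_n$ admits a nonzero homomorphism to $A$. As $A$ is absolutely simple, $B_n$ is isogenous over $k_0H_n$ to $A^{\dim B_n/\dim A}$. Therefore
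$$\operatorname{rank}A(k_0H_n)\ge\dim A\cdot|\mathscr N_n|.\tag{5.2.2}$$

*The ramification.* Put $m=qr\,t_1\cdots t_6$. The extension $K_n/K$ is ramified only above the $t_i$, and $H_n/K_n$ only above $q$ and $r$. All this ramification is tame. The inertia groups of $H_n/K_n$ are cyclic and killed by $p$. Hence every ramification index in $H_n/K$ divides $p$.

Let $k$ be any number field containing $k_0(\sqrt[p]m)$. The primes dividing $m$ are unramified in $K$, so every prime of $k$ above them has ramification index over $K$ divisible by $p$. By Abhyankar's lemma, $kH_n/k$ is unramified. It is obtained by successive abelian $p$-extensions, so $kH_n\subset k_\infty$.

Finally, $[kH_n:k]$ tends to infinity and is at most $d_n$, and $x/\log_px$ is increasing for $x\ge3$. By (5.2.1) and (5.2.2), the fields $H=kH_n$ satisfy the inequality of Theorem A for all large $n$. ∎

### 5.3. The example

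We verify Example 1.1.1. Take $F=\mathbf Q$, $K=k_0=\mathbf Q(i)$ and $p=5$. Let $\lambda$ be the Hecke character of $E\colon y^2=x^3-19^2x$. It is self-dual, it is ramified exactly above $2$ and $19$, and (5.0.1) holds.

Its restriction to $\widehat{\mathscr O}_K^\times$ has order $4$, which gives (R1). We have $|E(\mathbf F_5)|=8$, so the unit root of Frobenius is congruent to $-2$. This gives (R2).

We may take $\Omega_K=\int_1^\infty dx/\sqrt{x^3-x}$. Tunnell's formula [Tu] reads
$$L(E,1)=\frac{a^2\,\Omega_K}{4\sqrt{19}},$$
where, counting integer solutions,
$$a=\#\{2x^2+y^2+32z^2=19\}-\tfrac12\#\{2x^2+y^2+8z^2=19\}=4-6=-2.$$
So $L(1,\lambda)/\Omega_K=19^{-1/2}$, which gives (R3).

The prime $r=19$ is inert and congruent to $-1$ modulo $5$, so it satisfies $(\ast)$. The primes $q=59$ and $t_i=11,31,71,131,151,191$ satisfy the conditions of §5.1. The argument of §5.2 now gives the stated field $k$. ∎

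### 5.4. Upper bounds

**Proposition 5.4.1.** *Let $A$ be any abelian variety over a number field $k$. Let $H\subset k_\infty$ have degree $d>1$ over $k$.*

1. *We have $\operatorname{rank}A(H)=O(d)$.*
2. *Suppose that the irreducible representations of $\mathrm{Gal}(k_\infty/k)$ occur in $A(k_\infty)\otimes\mathbf C$ with bounded multiplicities. Then $\operatorname{rank}A(H)=O(d/\log d)$.*

*The implied constants do not depend on $H$.*

*Proof.* By Minkowski's bound, a field of degree $n$ and discriminant $\Delta$ has class number at most $|\Delta|\zeta(2)^n$.

For part 1, the fields $H(A[2])$ have bounded root discriminant. So the $2$-ranks of their class groups are $O(d)$. The same holds for their groups of $S$-units modulo squares, where $S$ is a fixed finite set of rational primes. The bound follows by $2$-descent.

For part 2, put $\mathscr G=\mathrm{Gal}(k_\infty/k)$. It is topologically generated by finitely many elements, say $b$. A subgroup of index $j$ has at most $bj$ generators, hence at most $p^{bj}$ maximal subgroups. So there are $e^{O(N)}$ open subgroups of index at most $N$. The abelianisation of each is a $p$-class group of order $e^{O(N)}$.

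Irreducible representations of finite $p$-groups are monomial. Thus, for some $c>1$, the group $\mathscr G$ has at most $c^N$ irreducible representations of dimension at most $N$.

Let $\mathscr H=\mathrm{Gal}(k_\infty/H)$. Summing over the irreducible representations $\varrho$, we have $\sum_\varrho\dim\varrho\cdot\dim\varrho^{\mathscr H}=d$. Separating those of dimension at most $N$ gives
$$\operatorname{rank}A(H)\ll\sum_\varrho\dim\varrho^{\mathscr H}\le Nc^N+\frac dN.$$
For large $d$, take $N=\log d/(2\log c)$. ∎

## Appendix A. Anticyclotomic characters

Let $K$ be a CM field with maximal totally real subfield $F$. For a prime $v$ of $F$ unramified in $K$, put $C_v=(\mathscr O_K/v)^\times/(\mathscr O_F/v)^\times$. This group is cyclic of order $Nv-\eta(v)$.

**Lemma A.1.** *Let $\ell$ be an odd prime with $\mu_\ell\not\subset K$, and let $S$ be a finite set of primes of $F$ unramified in $K$. Every character of $\prod_{v\in S}C_v$ of $\ell$-power order, viewed on $\widehat{\mathscr O}_K^\times$, extends to an anticyclotomic character of $\ell$-power order.*

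*Proof.* Let $U$ be the kernel of $\widehat{\mathscr O}_K^\times\to\prod_{v\in S}C_v$. It suffices to show that the map of finite groups
$$\prod_{v\in S}C_v\longrightarrow\mathbf A_K^{\infty,\times}/K^\times\mathbf A_F^{\infty,\times}U$$
has kernel of order prime to $\ell$.

Let $u\in\widehat{\mathscr O}_K^\times$ represent an element of the kernel. Write $u=azu'$ with $a\in K^\times$, $z\in\mathbf A_F^{\infty,\times}$ and $u'\in U$. Then $a/\bar a$ has absolute value $1$ at every place, so it is a root of unity in $K$. Its order is prime to $\ell$.

For $v\in S$ we have $u/\bar u\equiv a/\bar a\pmod v$. Since $x\mapsto x/\bar x$ is injective on $C_v$, the class of $u$ has order prime to $\ell$. ∎

**Lemma A.2.** *Let $\lambda$ be a self-dual character, unramified at an inert prime $\mathfrak q$. Let $\chi$ be an anticyclotomic character of odd order and conductor $\mathfrak q\mathscr O_K$. Then $W(\lambda\chi)=-W(\lambda)$.*

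*Proof.* Let $\lambda^u$ be the unitary normalisation of $\lambda$. We compare the local root numbers of $\lambda^u$ and $\lambda^u\chi$ above each place $v$ of $F$, using an additive character which factors through $\mathrm{Tr}_{K/F}$.

If $v$ splits, the two root numbers of $\lambda^u$ above $v$ have product $\lambda^u_w(-1)$. Twisting multiplies this by $\chi_w(-1)=1$.

If $v\ne\mathfrak q$ does not split, then $\chi_v$ is trivial. This is clear when $v$ is archimedean. When $v$ is finite, $\chi_v$ has odd order and factors through $K_v^\times/F_v^\times\mathscr O_{K,v}^\times$, which has order at most $2$.

At $\mathfrak q$, the character $\lambda^u_{\mathfrak q}$ is the unramified quadratic character. Let $n$ be the level of the additive character. The formula for unramified twists gives
$$\varepsilon(\lambda^u_{\mathfrak q})=(-1)^n,\qquad\varepsilon(\lambda^u_{\mathfrak q}\chi_{\mathfrak q})=(-1)^{n+1}\varepsilon(\chi_{\mathfrak q}).$$
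By the theorem of Fröhlich and Queyrut [FQ], $\varepsilon(\chi_{\mathfrak q})=\chi_{\mathfrak q}(\delta)$ for any nonzero $\delta$ of trace zero. Since $\delta^2\in F_{\mathfrak q}^\times$ and $\chi$ has odd order, this value is $1$. ∎

## References

[BD] A. Burungale and D. Disegni, *On the non-vanishing of $p$-adic heights on CM abelian varieties, and the arithmetic of Katz $p$-adic $L$-functions*, Ann. Inst. Fourier 70 (2020).

[DT] H. Darmon and Y. Tian, *Heegner points over towers of Kummer extensions*, Canad. J. Math. 62 (2010).

[DL] D. Delbourgo and A. Lei, *Estimating the growth in Mordell–Weil ranks and Shafarevich–Tate groups over Lie extensions*, Ramanujan J. 43 (2017).

[D1] D. Disegni, *The $p$-adic Gross–Zagier formula on Shimura curves*, Compos. Math. 153 (2017).

[D2] D. Disegni, *The $p$-adic Gross–Zagier formula on Shimura curves, II: nonsplit primes*, J. Inst. Math. Jussieu 22 (2023).

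[Fi] T. Finis, *Divisibility of anticyclotomic $L$-functions and theta functions with complex multiplication*, Ann. of Math. 163 (2006).

[FQ] A. Fröhlich and J. Queyrut, *On the functional equation of the Artin $L$-function for characters of real representations*, Invent. Math. 20 (1973).

[GV] R. Greenberg and V. Vatsal, *On the Iwasawa invariants of elliptic curves*, Invent. Math. 142 (2000).

[HMR] F. Hajir, C. Maire and R. Ramakrishna, *Cutting towers of number fields*, arXiv:1901.04354.

[HO] T. Hara and T. Ochiai, *On the $p$-adic $L$-function and Iwasawa Main Conjecture for an Artin motive over a CM field*, arXiv:2407.06983.

[He] W. He, *Stability of $p$-adic valuations of Hecke $L$-values*, arXiv:2308.15051.

[Hi] H. Hida, *Non-vanishing modulo $p$ of Hecke $L$-values*, in Geometric aspects of Dwork theory, de Gruyter, 2004.

[HT] H. Hida and J. Tilouine, *Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules*, Ann. Sci. École Norm. Sup. 26 (1993).

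[Hs] M.-L. Hsieh, *On the non-vanishing of Hecke $L$-values modulo $p$*, Amer. J. Math. 134 (2012).

[Ka] N. Katz, *$p$-adic $L$-functions for CM fields*, Invent. Math. 49 (1978).

[KS] G. Kings and J. Sprang, *Eisenstein–Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation*, arXiv:1912.03657.

[Ko] H. Koch, *Galois theory of $p$-extensions*, Springer, 2002.

[LM] M. F. Lim and V. K. Murty, *The growth of fine Selmer groups*, arXiv:1504.02522.

[Mat] A. Matar, *Selmer groups and generalized class field towers*, Int. J. Number Theory 8 (2012).

[Maz] B. Mazur, *Rational points of abelian varieties with values in towers of number fields*, Invent. Math. 18 (1972).

[MR] B. Mazur and K. Rubin, *Growth of Selmer rank in nonabelian extensions of number fields*, Duke Math. J. 143 (2008).

[MO] V. K. Murty and Y. Ouyang, *The growth of Selmer ranks of an abelian variety with complex multiplication*, Pure Appl. Math. Q. 2 (2006).

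[Si] W. Sinnott, *On $p$-adic $L$-functions and the Riemann–Hurwitz genus formula*, Compos. Math. 53 (1984).

[Tu] J. Tunnell, *A classical Diophantine problem and modular forms of weight $3/2$*, Invent. Math. 72 (1983).

[YZZ] X. Yuan, S.-W. Zhang and W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184, Princeton University Press, 2013.
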